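\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ground}{\mathfrak{G}(X)}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Eulerianity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Peano continuum, Eulerian map, strongly irreducible map, edge cut, trail decomposition}
\subjclass[2020]{Primary: 54F15, 54C10. Secondary: 05C45, 05C63}

\begin{document}

\begin{abstract}
Gartside and Pitz conjectured that a Peano continuum is a strongly irreducible image of the circle precisely when all its edge cuts are even. They showed that three notions of an Eulerian continuum coincide, and verified the conjecture in dimension one and for two further classes of spaces.

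We give a short, self-contained proof of these theorems by proving the conjecture itself. The main step concerns finite graphs placed in a fixed compact metric space: if all edges are short, all non-root vertices have even degree, and every vertex has a short path to a root, then the edge set splits into short trails between roots.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Eulerian problem}

A finite connected graph has an Euler tour exactly when each of its edge cuts has even size. This paper extends that statement to all \emph{Peano continua}, the compact, connected and locally connected metric spaces. We use the terminology of Gartside and Pitz \cite{GP}. Throughout, $X$ is a Peano continuum other than the trivial cases of a point and a simple closed curve.

The \emph{edges} of $X$ are its free arcs, that is, the maximal open subsets homeomorphic to $(0,1)$. Deleting all edges leaves the \emph{ground space} $\ground$. Given a partition of $\ground$ into two clopen sets, the edges with an endpoint in each of them form an \emph{edge cut}. A cut is \emph{even} if it has a finite, even number of edges.

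A \emph{loop} in $X$ is a continuous map $g\colon S^1\to X$. A surjective loop is \emph{Eulerian}, or \emph{strongly irreducible}, if it maps no proper closed subset of $S^1$ onto $X$. It is \emph{edge-wise Eulerian} if each point of each edge has exactly one preimage. The same adjectives apply to $X$ when such a loop exists. A third notion from \cite{GP} asks that $X$ be approximated by finite Eulerian graphs; it is recalled in Definition~\ref{def:dec} and plays no part before then.

\begin{theorem}\label{thm:main}
The following conditions on $X$ are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i} $X$ is Eulerian.
\item\label{ii} $X$ is edge-wise Eulerian.
\item\label{iii} $X$ has an approximating sequence of Eulerian decompositions.
\item\label{iv} Every edge cut of $X$ is even.
\end{enumerate}
\end{theorem}

\subsection{Earlier work}

Harrold \cite{Harrold} proved in 1940 that Peano continua without edges are Eulerian. The problem of describing the strongly irreducible images in general was raised by Treybig and Ward \cite{TW}. Bula, Nikiel and Tymchatyn \cite{BNT} solved it for completely regular continua, and for spaces obtained by attaching a dense family of edges to a Peano continuum. On the combinatorial side, Diestel and K\"uhn \cite{DK} obtained the even-cut criterion for Freudenthal compactifications of locally finite graphs. It was extended to their standard subspaces by Georgakopoulos \cite{Geo}, and to graph-like continua by Espinoza, Gartside and Pitz \cite{EGP}.

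The closest work is the memoir \cite{GP}, which has two main theorems. The first is the equivalence of \ref{i}, \ref{ii} and \ref{iii}. The second is the equivalence of these with \ref{iv} when $\ground$
\begin{enumerate}[label=(\Alph*)]
\item is a finite disjoint union of Peano continua,
\item is the product of a zero-dimensional space and a Peano continuum, or
\item has dimension at most one.
\end{enumerate}
The unrestricted equivalence $\ref{i}\Leftrightarrow\ref{iv}$ is their \emph{Eulerianity Conjecture}, which to our knowledge has remained open. Theorem~\ref{thm:main} contains both theorems and the conjecture. By an observation in \cite[Chapter~1]{GP}, it also settles \cite[Problem~1]{BNT}.

In \cite{GP} the three classes are treated separately, using a reduction to spaces with dense edges, Bing's partitions, topological spanning trees and inverse limits. The proof below is a single argument that needs none of these tools and assumes none of the results just listed.

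\subsection{Proof strategy}

The substantial implication is $\ref{iv}\Rightarrow\ref{i}$. Under \ref{iv}, Euler's theorem gives, for any finite set of edges, a surjective loop that crosses each of them once. We would like to take a limit of such loops, but they need not be equicontinuous. In Section~\ref{sec:finite} we prove a theorem on splitting finite graphs into trails of small diameter. In Section~\ref{sec:limit} we use it to cut up the loops and reassemble them into an equicontinuous sequence. Section~\ref{sec:baire} perturbs the limit into an Eulerian map, and Section~\ref{sec:rest} supplies the easy implications $\ref{i}\Rightarrow\ref{ii}\Rightarrow\ref{iii}\Rightarrow\ref{iv}$.

The new ingredients are the finite theorem and its use in rearranging loops. Several other ideas are borrowed, although we prove everything we need from them. Lemma~\ref{lem:wall} uses one spanning forest to correct parities and another to keep connectivity, as Jaeger \cite{Jaeger} does with spanning trees. The reparametrisation in Section~\ref{sec:limit} is classical; compare \cite[Lemma~2.4]{AB}. The Baire category argument of Section~\ref{sec:baire}, including the exchange in its Case~2, is a shortened form of the one in \cite[Chapter~2]{GP}, and its Case~3 goes back to \cite{Harrold}. Lemma~\ref{lem:start} and the implication $\ref{ii}\Rightarrow\ref{iii}$ also follow constructions in \cite{GP}.

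\subsection{Notation and essentials}

Apart from the theorems of Euler, Baire and Arzel\`a--Ascoli, we use two textbook facts \cite[Chapter~VIII]{Nadler}. The Peano continua are exactly the metric continuous images of $[0,1]$ (Hahn--Mazurkiewicz), and their connected open subsets are arc-connected. By compactness, sufficiently close points of $X$ are therefore joined by arcs of uniformly small diameter. Spaces of loops carry the supremum metric.

Let $\Omega$ be the set of points of $X$ having an open neighbourhood homeomorphic to $(0,1)$. This is a one-manifold, and it has no compact component because $X$ is not a circle. Its countably many components are thus the edges of $X$, and $\ground=X\setminus\Omega$.

\begin{lemma}\label{lem:edges}
A homeomorphism from $(0,1)$ onto an edge extends continuously to $[0,1]$, sending $0$ and $1$ to points of $\ground$, the \emph{endpoints} of the edge. If $F$ is a finite set of edges, then $X\setminus\bigcup F$ has finitely many components, all of them Peano continua.
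\end{lemma}

\begin{proof}
Identify an edge $e$ with $(0,1)$. An arc from $t\in e$ to a point outside $e$ contains $(0,t]$ or $[t,1)$, since for $0<a<t<b<1$ the interval $(a,b)$ is clopen in $X\setminus\{a,b\}$. Choose $t_k\to0$ such that the corresponding points of $e$ converge to some $x\in X$; necessarily $x\in\ground$. Join them to $x$ by arcs with diameters tending to $0$. Eventually these arcs are too small to contain $[t_k,1)$, so they contain $(0,t_k]$. This gives the extension at $0$, and the other end is symmetric.

The same observation shows that an arc which meets $e$ and has both ends outside $e$ contains $e$. So sufficiently small arcs between points of $X\setminus\bigcup F$ stay in that set. It is therefore compact and locally connected, which gives the second claim.
\end{proof}

\section{Short Trails in Finite Graphs}\label{sec:finite}

\subsection{Setup and definitions}

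Graphs are finite and may have parallel edges and loop edges. A \emph{trail} is a walk with at least one edge and no repeated edge. We regard a set of edges also as the subgraph formed by these edges and their ends.

\begin{defn}
A \emph{rooted graph} $(G,S)$ in a metric space $Y$ is a graph $G$ whose vertices have positions in $Y$, not necessarily distinct, together with a set $S\subseteq V(G)$ of \emph{roots} that contains all vertices of odd degree. The \emph{diameter} of an edge, walk or subgraph is that of the set of positions of its vertices. An \emph{$S$-trail} is a trail, possibly closed, that starts and ends in $S$. We call $(G,S)$
\begin{itemize}
\item \emph{$\delta$-fine} if every edge has diameter at most $\delta$, and every vertex is joined to $S$ by a path of diameter at most $\delta$;
\item \emph{$\varepsilon$-decomposable} if $E(G)$ can be partitioned into $S$-trails of diameter at most $\varepsilon$.
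\end{itemize}
\end{defn}

\begin{theorem}[Short Trails Theorem]\label{thm:trails}
For every compact metric space $Y$ and every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-fine rooted graph in $Y$ is $\varepsilon$-decomposable.
\end{theorem}

We shall reduce to subsets of $\R^n$ and induct on dimension. The plan is to divide a graph into parts inside the cells of a grid, which are already small, and a part near the walls of the grid, where the induction hypothesis applies. The difficulty is to give this last part the right parities and keep it fine. Two edge-disjoint forests make this possible, and we obtain them by another use of the induction hypothesis, on a finer grid.

Call an edge set \emph{$S$-even} if every non-root has even degree in it. Complements and symmetric differences of $S$-even sets are $S$-even. By Euler's theorem, a connected $S$-even set splits into $S$-trails if it contains a root, and forms a closed trail otherwise. A closed trail can be \emph{spliced} into any edge-disjoint trail with which it shares a vertex.

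Suppose that $S\subseteq V'\subseteq V(G)$, and that $E(G)$ is partitioned into trails of diameter at most $r$ with ends in $V'$. Replacing each trail by one edge between its ends gives a rooted graph $(G',S)$ with vertex set $V'$, called an \emph{$r$-shortcut} of $G$. Its edges have diameter at most $r$. If $G'$ is $\varepsilon$-decomposable, then $G$ is $(\varepsilon+2r)$-decomposable.

\subsection{Grids and parity}

Until the proof of Theorem~\ref{thm:trails}, rooted graphs lie in $\R^n$, $n\geq1$, with the maximum norm. A \emph{grid} of \emph{mesh} $\eta$ is given by a set $a+\eta\Z\subseteq\R$. Its \emph{wall} $W$ consists of the points having some coordinate in this set, and its \emph{cells} are the cubes
\[
\prod_{i=1}^n\,[a+k_i\eta,\;a+(k_i+1)\eta),\qquad (k_1,\dots,k_n)\in\Z^n.
\]
An edge, walk or subgraph is \emph{confined} if all its vertices lie in one cell. If it has diameter at most $r$ and is not confined, then all its vertices lie within distance $r$ of $W$.

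Suppose that for each vertex $v$ of $(G,S)$ we have chosen a path $P_v$ from $v$ to $S$, trivial if $v\in S$. Call an edge $e=uv$ \emph{exposed} if the walk formed by $P_u$, $e$ and $P_v$ is not confined. Adding edge sets modulo $2$, put
\[
C(F)=F+\sum_{uv\in F}\bigl(E(P_u)+E(P_v)\bigr)\qquad\text{for }F\subseteq E(G).
\]

\begin{lemma}\label{lem:parity}
The set $C(F)$ is $S$-even. If $F$ contains all exposed edges, then every component of $E(G)\setminus C(F)$ is confined.
\end{lemma}

\begin{proof}
Write $E=E(G)$. The set $C(F)$ is a sum of walks between roots, one for each edge of $F$, so it is $S$-even. In $C(E)$ the path $P_v$ is added $\deg(v)$ times, and either this degree is even or $P_v$ is trivial. Hence $C(E)=E$, and $E\setminus C(F)=C(E\setminus F)$. If no edge of $E\setminus F$ is exposed, then every edge of $C(E\setminus F)$ lies on a confined walk. A connected set of confined edges is confined.
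\end{proof}

\subsection{Two forests}

A \emph{$\rho$-forest} of a rooted graph is a spanning forest in which every tree contains exactly one root and has diameter at most $\rho$. The first lemma shows what two such forests achieve, and the second constructs them.

\begin{lemma}\label{lem:wall}
Fix a grid with wall $W$. Suppose that $(G,S)$ has edges of diameter at most $\rho$ and two edge-disjoint $\rho$-forests. Then there is an $S$-even set $B\subseteq E(G)$, lying within distance $5\rho$ of $W$, such that $(B,S\cap V(B))$ is $2\rho$-fine and every component of $E(G)\setminus B$ is confined.
\end{lemma}

\begin{proof}
Colour the forests red and blue, and let $P_v$ and $Q_v$ be the red and the blue path from $v$ to $S$. Define exposed edges and the operation $C$ using the red paths. Let $F$ consist of the exposed edges and the edges of the paths $Q_v$ starting at their ends. Then
\begin{equation}\label{eq:blue}
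E(Q_v)\subseteq F\quad\text{for every }v\in V(F).
\end{equation}
Put $B=C(F)$. The exposed edges lie within $3\rho$ of $W$, so $F$ lies within $4\rho$ and $B$ within $5\rho$. By Lemma~\ref{lem:parity}, it remains to join each vertex $w$ of $B$ to a root by a short path in $B$.

Take a maximal path of red edges of $B$ starting at $w$, possibly trivial, and let $v$ be its last vertex. If $v$ is a root, we are done. Otherwise $v$ has positive even degree in $B$ and is incident with at most one red edge of $B$, so it is incident with a non-red edge of $B$. But $B$ and $F$ have the same non-red edges. Hence $v\in V(F)$, and \eqref{eq:blue} gives $E(Q_v)\subseteq B$. The red path followed by $Q_v$ has diameter at most $2\rho$.
\end{proof}

\begin{lemma}\label{lem:forests}
Fix a grid of mesh $\eta$. Suppose that $(G,S)$ has edges of diameter at most $\eta$, and that some family of edge-disjoint confined $S$-trails covers all non-root vertices. Then some $2\eta$-shortcut of $G$ has two edge-disjoint $2^{n+1}\eta$-forests.
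\end{lemma}

\begin{proof}
Choose such a family $\cT$ with as many edges as possible. The remaining edges form an $S$-even set, so they split into a family $\cR$ of $S$-trails and rootless closed trails. No member of $\cR$ is confined, for otherwise it could be added to $\cT$ or spliced into a member of $\cT$.

Orient all these trails, and let $U$ be the set of non-roots that are tails of unconfined edges. Cut the trails of $\cR$ just before every unconfined edge, reading the rootless ones cyclically. For each $u\in U$, select exactly one visit to $u$ by a trail of $\cT$, and cut there too. All resulting pieces have their ends in $S\cup U$. Only the first edge of a piece can be unconfined, so the pieces have diameter at most $2\eta$. They are the directed edges of a $2\eta$-shortcut $G'$ with vertex set $S\cup U$.

For $u\in U$ let $a(u)$ be the piece of $\cT$ starting at $u$, and let $b(u)$ be some piece of $\cR$ starting at $u$. The edge $a(u)$ stays in the cell of $u$. If it ends at $u'\in U$, then $a(u')$ is the next piece of the same $S$-trail. Hence one cannot follow $a$-edges forever. The edge $b(u)$ ends in a different cell, each of whose indices $k_i$ differs by at most one from that of the cell of $u$. Give a cell, and all vertices in it, the \emph{height}
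\[
\sum_{i=1}^n 2^{i-1}(k_i\bmod 2)\in\{0,\dots,2^n-1\}.
\]
Then $b(u)$ changes the height. If it goes up, colour $b(u)$ red and $a(u)$ blue. If it goes down, colour $b(u)$ blue and $a(u)$ red.

Every vertex of $U$ now has exactly one outgoing edge of each colour. Following red edges never lowers the height, and each $b$-edge on the way raises it. So the red walk from any vertex uses at most $2^n-1$ of the $b$-edges, and must end at a root. Each index $k_i$ varies by at most $2^n-1$ along it, so its diameter is at most $2^n\eta$. As there are just $|U|$ red edges, they form a $2^{n+1}\eta$-forest of $G'$. The same holds for the blue edges, along which the height never rises.
\end{proof}

\subsection{The induction}

Call a compact set $K\subseteq\R^n$ \emph{good} if for every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-fine rooted graph lying within distance $\delta$ of $K$ is $\varepsilon$-decomposable. The empty set is good.

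\begin{lemma}\label{lem:step}
Let $K\subseteq\R^n$ be compact. If there are grids of arbitrarily small mesh whose walls meet $K$ in a good set, then $K$ is good.
\end{lemma}

\begin{proof}
Consider such a grid, with mesh $r$ and wall $W$. By compactness, points sufficiently close to both $K$ and $W$ are as close as we wish to $K\cap W$; if $K\cap W=\emptyset$, there are no such points. So the grid has a \emph{tolerance} $\theta>0$: every $\theta$-fine rooted graph lying within $\theta$ of $K$ and within $\theta$ of $W$ is $r$-decomposable.

Take one of these grids, the \emph{coarse} grid, with mesh $\varepsilon$, wall $W_1$ and tolerance $\theta_1$. Take another, the \emph{fine} grid, whose mesh $\eta$ is so small that $\rho=2^{n+1}\eta$ satisfies $5\rho\leq\min(\theta_1,\varepsilon)$. Let $W_2$ be its wall and $\theta_2$ its tolerance, and put $\delta=\min(\theta_1,\theta_2)/4$. As $\varepsilon$ can be arbitrarily small, it suffices to show that every $\delta$-fine rooted graph $(G,S)$ within $\delta$ of $K$ is $4\varepsilon$-decomposable.

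\smallskip
\textbf{Step 1: The fine grid.} Choose paths $P_v$ of diameter at most $\delta$, and let $F$ be the set of edges exposed for the fine grid. Then $C(F)$ lies within $3\delta$ of $W_2$. Let $Z$ be the union of those components of $E(G)\setminus C(F)$ that contain a root. By Lemma~\ref{lem:parity}, $Z$ splits into confined $S$-trails. Thus $R=E(G)\setminus Z$ is $S$-even.

Every vertex $v$ of $R$ lies within $4\delta$ of $W_2$. Indeed, either $v$ belongs to $C(F)$, or it belongs to a rootless component of $E(G)\setminus C(F)$, and then $P_v$ contains an edge of $C(F)$. Now enlarge the set of roots to $S'=S\cup V(Z)$. Until it first meets $S'$, the path $P_v$ uses only edges of $R$. So $(R,S'\cap V(R))$ is $\delta$-fine, and by the choice of $\theta_2$ the set $R$ splits into $S'$-trails of diameter at most $\eta$.

These trails and the single edges of $Z$ define an $\eta$-shortcut $(G_1,S)$ of $G$ with vertex set $S'$. Its non-root vertices are covered by the confined $S$-trails making up $Z$. By Lemma~\ref{lem:forests}, $G_1$ has a $2\eta$-shortcut $G_2$ with two edge-disjoint $\rho$-forests.

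\smallskip
\textbf{Step 2: The coarse grid.} Apply Lemma~\ref{lem:wall} to $G_2$ and the coarse grid. By the choice of $\theta_1$, the resulting set $B$ splits into $S$-trails of diameter at most $\varepsilon$. Each component of $E(G_2)\setminus B$ is $S$-even and has diameter at most $\varepsilon$. If it contains a root, split it into $S$-trails. If not, it is a closed trail, and it meets $B$ because its vertices are joined to $S$ in $G_2$; splice it into one of the trails of $B$ that it meets.

This shows that $G_2$ is $3\varepsilon$-decomposable. Undoing the two shortcuts, $G$ is $(3\varepsilon+6\eta)$-decomposable, and $6\eta\leq\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trails}]
Say that a compact set $K\subseteq\R^n$ has \emph{type $j$} if there is a finite set $A\subseteq\R$ such that every point of $K$ has at least $j$ coordinates in $A$. Sets of type $n+1$ are empty, hence good. If $K$ has type $j$, then for any $\eta>0$ we can choose $a$ such that $a+\eta\Z$ misses $A$, and the wall of this grid meets $K$ in a set of type $j+1$. By Lemma~\ref{lem:step} and downward induction, all sets of type $0$ are good. That is, every compact subset of $\R^n$ is good.

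Now let $y_1,\dots,y_n$ be an $\varepsilon$-dense subset of $(Y,d)$, and define $p\colon Y\to\R^n$ by $p(y)=(d(y,y_i))_{i\leq n}$. The triangle inequality gives
\[
\|p(y)-p(y')\|\leq d(y,y')\leq\|p(y)-p(y')\|+2\varepsilon .
\]
So $p$ turns a $\delta$-fine rooted graph in $Y$ into a $\delta$-fine rooted graph in the good set $p(Y)$. If $\delta$ is small enough, the latter is $\varepsilon$-decomposable, and then the former is $3\varepsilon$-decomposable.
\end{proof}

\section{From Short Trails to Loops}\label{sec:limit}

\subsection{Overview}

A uniform limit of loops that cross an edge once may pause on that edge. We therefore work with a slightly larger class, as in \cite{GP}. For an edge $e$, let $\cM_e$ be the set of surjective loops $g$ such that $g^{-1}(x)$ is connected for every $x\in e$. Let $\cM$ be the set of surjective loops belonging to every $\cM_e$. The aim of this section is the following.

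\begin{theorem}\label{thm:nonempty}
If every edge cut of $X$ is even, then $\cM\neq\emptyset$.
\end{theorem}

\begin{lemma}\label{lem:closed}
The sets $\cM_e$ and $\cM$ are closed under uniform limits.
\end{lemma}

\begin{proof}
Surjectivity passes to uniform limits by compactness. Let $g_n\to g$ with $g_n\in\cM_e$, and suppose that $g(s)=g(t)=x\in e$ with $s\neq t$. Let $T\subseteq e$ be a compact interval with $x$ in its interior. Each $g_n^{-1}(T)$ is connected, since splitting it into two compact sets would keep every fibre whole and so would split $T$. For large $n$ it contains $s$ and $t$, and hence one of the two arcs between them. Thus $g$ maps one of these arcs into $T$. Letting $T$ shrink to $x$, we see that $g$ is constant on one of them. So $g^{-1}(x)$ is connected.
\end{proof}

The next lemma is the only place where the even-cut hypothesis is used.

\begin{lemma}\label{lem:start}
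Suppose that every edge cut of $X$ is even. For every finite set $F$ of edges there is a surjective loop under which each point of $\bigcup F$ has exactly one preimage.
\end{lemma}

\begin{proof}
Let $H$ be the graph with edge set $F$ whose vertices are the components of $X\setminus\bigcup F$. It is finite by Lemma~\ref{lem:edges}, and connected because $X$ is. The non-loop edges of $H$ at a vertex $Y$ form the cut of $X$ defined by the clopen subset $Y\cap\ground$ of $\ground$. So all degrees of $H$ are even. Follow an Euler tour of $H$, crossing each edge injectively. At each visit to a vertex $Y$, use the Hahn--Mazurkiewicz Theorem to insert a path onto $Y$ with the required ends.
\end{proof}

\subsection{Rearranging loops}

Let $N_\varepsilon(g)$ be the least number of paths of diameter at most $\varepsilon$ into which the loop $g$ can be cut. A \emph{rearrangement of $g$ with $c$ cuts} is a loop $h$ obtained by cutting $S^1$ at no more than $c$ points and concatenating the resulting pieces of $g$ in some order, some of them possibly reversed. It has the same image as $g$, and
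\begin{equation}\label{eq:cuts}
N_r(h)\leq N_r(g)+c\qquad\text{for all }r>0.
\end{equation}
A point with exactly one preimage under $g$ also has exactly one under $h$: if we cut there, the two loose ends can only be joined to each other.

\begin{lemma}\label{lem:rearrange}
For every $\varepsilon>0$ there are $\delta=\delta(\varepsilon)>0$ and $M=M(\varepsilon)$ such that every surjective loop $g$ in $X$ has a rearrangement $h$ with $N_\delta(g)^2+M$ cuts for which $N_\varepsilon(h)\leq M$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:trails}, choose $\delta\leq\varepsilon/4$ such that every $3\delta$-fine rooted graph in $X$ is $\varepsilon/4$-decomposable. Cover $X$ by finitely many non-empty connected open sets of diameter at most $\delta$, and let $S$ consist of a point from each. Put $M=|S|+|S|^4$.

Cut $g$ into $m=N_\delta(g)$ paths $\alpha_1,\dots,\alpha_m$ of diameter at most $\delta$. Whenever two of them meet, cut both at one common point. For each $s\in S$, also cut some $\alpha_i$ at $s$. We have made at most $m^2+|S|$ cuts. The pieces are the edges of a graph $G$ whose vertices are their endpoints in $X$, and all its degrees are even.

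The rooted graph $(G,S)$ is $3\delta$-fine. To see this, let $v$ be a vertex and $O$ a member of the cover containing $v$. The paths $\alpha_i$ that meet $O$ form a finite closed cover of this connected set, so their intersection graph is connected. Their pieces therefore form a connected subgraph of $G$. It has diameter at most $3\delta$ and contains both $v$ and a root.

So $G$ splits into $S$-trails of diameter at most $\varepsilon/4$. Concatenate all trails having the same set of ends into one, going back and forth between these ends. This assembles the pieces of $g$ into $k\leq|S|^2$ paths in $X$, each of diameter at most $\varepsilon/2+2\delta\leq\varepsilon$. Every point occurs an even number of times as an end of these paths, and they cover the connected space $X$. Whenever two of them meet, again cut both at one common point. With at most $k(k-1)$ further cuts we obtain a connected graph with even degrees and at most $k^2$ edges. Any Euler tour of it gives the required loop $h$.
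\end{proof}

\subsection{Passing to the limit}

We apply Lemma~\ref{lem:rearrange} from small scales to large ones. In this order, each application bounds the number of cuts needed for the next.

\begin{proof}[Proof of Theorem~\ref{thm:nonempty}]
Put $\varepsilon_1=1$, $\varepsilon_{k+1}=\min(\delta(\varepsilon_k),\varepsilon_k/2)$ and $M_k=M(\varepsilon_k)$. Enumerate the edges of $X$. Given $n$, take the loop from Lemma~\ref{lem:start} for the first $n$ edges, or for all edges if there are fewer. Apply Lemma~\ref{lem:rearrange} with $\varepsilon_n,\varepsilon_{n-1},\dots,\varepsilon_1$ in turn, and call the final loop $g_n$. It is surjective, and for each edge $e$ we have $g_n\in\cM_e$ once $n$ is large.

For $i<n$, the loop to which we apply the lemma with $\varepsilon_i$ satisfies $N_{\delta(\varepsilon_i)}\leq N_{\varepsilon_{i+1}}\leq M_{i+1}$. Hence \eqref{eq:cuts} gives
\[
N_{\varepsilon_k}(g_n)\leq M_k+\sum_{i<k}\bigl(M_{i+1}^2+M_i\bigr)\qquad\text{for }n\geq k.
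\]
So $L_k=\sup_n N_{\varepsilon_k}(g_n)$ is finite for every $k$.

These bounds give equicontinuity after a change of parameter. Fix $n$. For each $k$, divide $S^1$ into at most $L_k$ intervals whose images under $g_n$ have diameter at most $\varepsilon_k$. Let $\mu_k$ be the probability measure that gives these intervals equal mass and is uniform on each. The measure $\sum_{k\geq1}2^{-k}\mu_k$ has full support and no atoms, so a homeomorphism of $S^1$ turns it into normalised arc length. Reparametrise $g_n$ accordingly. The intervals of the $k$th division now have length at least $2^{-k}/L_k$. Any shorter arc lies in the union of two adjacent ones, so its image has diameter at most $2\varepsilon_k$.

This estimate does not depend on $n$. By the Arzel\`a--Ascoli Theorem a subsequence of $(g_n)$ converges uniformly, and by Lemma~\ref{lem:closed} its limit lies in $\cM$.
\end{proof}

\section{Obtaining an Eulerian Map}\label{sec:baire}

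Together with Theorem~\ref{thm:nonempty}, the following proves $\ref{iv}\Rightarrow\ref{i}$.

\begin{theorem}\label{thm:baire}
The Eulerian maps in $\cM$ are dense in $\cM$.
\end{theorem}

\begin{proof}
For a non-empty open arc $I\subseteq S^1$, put
\[
\cU_I=\{g\in\cM : g(S^1\setminus I)\neq X\}.
\]
This set is open in $\cM$, which is complete by Lemma~\ref{lem:closed}. A loop that lies in $\cU_I$ for all $I$ from a countable base is Eulerian. By Baire's theorem, it suffices to show that each $\cU_I$ is dense.

Let $g\in\cM$ and $0<\varepsilon<\diam X$. By growing an arc around a point of $I$, find an open arc $J$ meeting $I$ with $0<\diam g(J)<\varepsilon$. It is enough to find $h\in\cU_J$ within $2\varepsilon$ of $g$. For then some fibre of $h$ is a compact subset of $J$, and a reparametrisation that fixes $S^1\setminus J$ moves this fibre into $I\cap J$. The result lies in $\cU_I$ and is within $3\varepsilon$ of $g$. Recall that $\Omega$ is the union of the edges.

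\smallskip
\noindent\textit{Case 1: $g(J)$ meets $\Omega$.} Being connected and not a singleton, $g(J)$ contains infinitely many points of the open set $\Omega$. Choose one that is not the image of an end of $J$. Its fibre is connected, so it lies in $J$. Thus $g\in\cU_J$. This argument does not use the upper bound on $\diam g(J)$.

\smallskip
\noindent\textit{Case 2: $g(J)\subseteq\overline\Omega\setminus\Omega$.} The compact set $T=\overline{g^{-1}(\Omega)}$ misses $J$, and $g(T)=\overline\Omega$ contains the infinite set $g(J)$. Divide $S^1\setminus J$ into finitely many arcs whose images have diameter less than $\varepsilon$. One of them contains points $s_1,s_2,s_3\in T$, in this order, with distinct images in $g(J)$. Let $L$ be its subarc from $s_1$ to $s_3$. As $s_2$ is interior to $L$, the set $g(L)$ meets $\Omega$.

Choose $t_1,t_3\in J$ with $g(t_i)=g(s_i)$, and let $L'\subseteq J$ be the arc between them. Let $\tau$ be an involution of $S^1$ that exchanges $L$ and $L'$ homeomorphically, with $\tau(s_i)=t_i$ for $i=1,3$, and fixes all other points. Then $h=g\circ\tau$ is a surjective loop within $2\varepsilon$ of $g$. For $x\in\Omega$, the connected set $g^{-1}(x)$ avoids the ends of $L$ and $L'$, so $h^{-1}(x)=\tau(g^{-1}(x))$ is connected. Hence $h\in\cM$. Since $h(J)\supseteq g(L)$, Case~1 applies to $h$ and gives $h\in\cU_J$.

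\smallskip
\noindent\textit{Case 3: $g(t)\notin\overline\Omega$ for some $t\in J$.} Choose a connected open set $O\ni g(t)$ of diameter less than $\varepsilon$ that misses $\Omega$, and a closed neighbourhood $D\subseteq O$ of $g(t)$. Cover $g^{-1}(D)$ by the interiors of disjoint closed arcs $J_1,\dots,J_k\subseteq g^{-1}(O)$, with $t$ interior to $J_1$. On each $J_i$, replace $g$ by an injective or constant path in $O$ with the same ends. These paths have nowhere dense images because $O$ misses $\Omega$. So the new loop omits some point $y\in D$.

Now take a closed arc $L\subseteq J\cap J_1$. On $L$, replace the new loop by a path in $O$ with the same ends that covers all the sets $g(J_i)$; this is possible as $O$ is arc-connected. The resulting loop $h$ is surjective, and $h^{-1}(y)\subseteq L\subseteq J$. Wherever $g$ and $h$ differ, both take values in $O$. So $h\in\cU_J$, and $h$ is within $\varepsilon$ of $g$.
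\end{proof}

\section{The Remaining Implications}\label{sec:rest}

\subsection{Eulerian decompositions}

We recall the notion in \ref{iii} from \cite[Chapter~3]{GP}.

\begin{defn}\label{def:dec}
An \emph{Eulerian decomposition} of $X$ is a finite Eulerian graph $H$, each of whose edges is declared \emph{real} or \emph{dummy}, with a labelling $\lambda$ such that:
\begin{itemize}
\item for each vertex $v$, the \emph{tile} $\lambda(v)$ is a non-empty Peano subcontinuum of $X$ containing every edge of $X$ that it meets;
\item real edges are labelled by edges of $X$, and dummy edges by arcs or points in $\ground$;
\item for each edge $f=uv$, the two ends of $\lambda(f)$ lie in $\lambda(u)$ and $\lambda(v)$ respectively;
\item the labels of the vertices and real edges cover $X$, and no edge of $X$ is contained in two of them.
\end{itemize}
Its \emph{width} is the largest diameter of a tile. When an edge $f=uv$ is contracted, the new vertex receives the tile $\lambda(u)\cup\lambda(f)\cup\lambda(v)$. A sequence of Eulerian decompositions is \emph{approximating} if the widths tend to $0$ and each term arises from the next by contracting a set of edges.
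\end{defn}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have shown $\ref{iv}\Rightarrow\ref{i}$ in Theorems~\ref{thm:nonempty} and~\ref{thm:baire}.

\smallskip
$\ref{i}\Rightarrow\ref{ii}$. An Eulerian map $g$ is not constant on any arc. Suppose that $g(s)=g(t)=x$ for distinct $s,t$ and a point $x$ of an edge $e$. Choose three closed arcs with disjoint interiors, each having $s$ or $t$ as an end and each mapped into $e$. Their images are non-degenerate intervals containing $x$. So two of them, say $g(L)$ and $g(L')$, share a non-empty open interval $O$. Deleting the non-empty open set $\operatorname{int}(L)\cap g^{-1}(O)$ from $S^1$ then does not change the image of $g$, a contradiction.

\smallskip
$\ref{ii}\Rightarrow\ref{iii}$. Let $g$ be edge-wise Eulerian. For each edge $e$, the map $g^{-1}(e)\to e$ is a closed continuous bijection, so $g^{-1}(e)$ is an open arc whose ends map to the endpoints of $e$. Call these arcs \emph{gaps}, together with the points of a countable dense subset of $S^1\setminus\overline{g^{-1}(\Omega)}$. The gaps are disjoint and have dense union. Enumerate them.

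Deleting the first $k$ gaps from $S^1$ leaves $k$ components. Form a cycle $H_k$ with these components as vertices and the deleted gaps as edges. Label a component $J$ by $g(\overline J)$ and a gap by its image, the arcs being real and the points dummy. An undeleted arc $g^{-1}(e)$ lies in one component and misses the closures of the others, so this is an Eulerian decomposition. Contracting the last gap of $H_{k+1}$ gives $H_k$. The widths tend to $0$ because the gaps have dense union and $g$ is uniformly continuous. If there are only finitely many gaps, the last decomposition has width $0$ and we repeat it.

\smallskip
$\ref{iii}\Rightarrow\ref{iv}$. Let $\ground$ be partitioned into non-empty clopen sets $A$ and $B$, and take an Eulerian decomposition $(H,\lambda)$ of width less than $\dist(A,B)$. Every tile meets $\ground$, since it contains the closure of each edge it meets. So every tile meets exactly one of $A$ and $B$, which partitions $V(H)$ into two classes. No dummy edge joins the classes, as its label is a connected subset of $\ground$. A real edge joins them exactly when its label runs between $A$ and $B$. Conversely, an edge of $X$ between $A$ and $B$ is too large to lie in a tile, so it labels exactly one real edge. The cut of $X$ is thus in bijection with a cut of the finite Eulerian graph $H$, and is even.
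\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.\ Aizenman and A.\ Burchard, \emph{H\"older regularity and dimension bounds for random curves}, Duke Math.\ J.\ \textbf{99} (1999), 419--453. arXiv:math/9801027.

\bibitem{BNT} W.\ Bula, J.\ Nikiel and E.D.\ Tymchatyn, \emph{The K\"onigsberg bridge problem for Peano continua}, Canad.\ J.\ Math.\ \textbf{46} (1994), 1175--1187.

\bibitem{DK} R.\ Diestel and D.\ K\"uhn, \emph{On infinite cycles I}, Combinatorica \textbf{24} (2004), 69--89.

\bibitem{EGP} B.\ Espinoza, P.\ Gartside and M.\ Pitz, \emph{Graph-like compacta: characterizations and Eulerian loops}, J.\ Graph Theory \textbf{95} (2020), 209--239. arXiv:1609.00933.

\bibitem{GP} P.\ Gartside and M.\ Pitz, \emph{Eulerian Spaces}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{292} (2023), no.~1456. arXiv:1904.02645.

\bibitem{Geo} A.\ Georgakopoulos, \emph{Topological circles and Euler tours in locally finite graphs}, Electron.\ J.\ Combin.\ \textbf{16} (2009), \#R40.

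\bibitem{Harrold} O.G.\ Harrold, Jr., \emph{A note on strongly irreducible maps of an interval}, Duke Math.\ J.\ \textbf{6} (1940), 750--752.

\bibitem{Jaeger} F.\ Jaeger, \emph{A note on sub-Eulerian graphs}, J.\ Graph Theory \textbf{3} (1979), 91--93.

\bibitem{Nadler} S.B.\ Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem{TW} L.B.\ Treybig and L.E.\ Ward, Jr., \emph{The Hahn--Mazurkiewicz problem}, in: Topology and Order Structures I, Math.\ Centre Tracts \textbf{142}, Amsterdam, 1981, 95--105.

\end{thebibliography}

\end{document}
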